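\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Biharmonic almost complex structures: a short proof]
{A short proof of existence and regularity for biharmonic almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of W.~He's two main theorems on biharmonic almost complex structures on a closed almost Hermitian four manifold. The first says that weak solutions are smooth, and that energy-minimizers exist and form a compact set. The second says that for each homotopy class $\sigma$, either $\sigma$ or its image under Donaldson's involution contains an energy-minimizer. Regularity follows by summing a Neumann series for $\Delta J$. Existence follows by averaging over small balls, with no extension theorem and no $\epsilon$-regularity for minimizing sequences.
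\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian four manifold, and assume that the space $\cJ_g$ of smooth almost complex structures compatible with $g$ is not empty. He \cite{He} introduced the energy
\[
\cE_2(J)=\int_M|\Delta J|^2\,dv,\qquad \Delta=-\nabla^*\nabla,
\]
and called its critical points \emph{biharmonic almost complex structures}. The energy is defined on the space $W^{2,2}(\cJ_g)$ of skew-symmetric $W^{2,2}$ endomorphisms of $TM$ with $J^2=-\mathrm{id}$ almost everywhere. In this paper we reprove the main results of \cite{He}, whose statements we number as in the 2020 preprint. The first is \cite[Theorem 1]{He}.

\begin{thm}\label{main1}
Every weakly biharmonic $J\in W^{2,2}(\cJ_g)$ is smooth. The energy $\cE_2$ attains its infimum on $W^{2,2}(\cJ_g)$. The minimizers are smooth and biharmonic, and they form a compact set in the $C^\infty$ topology.
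\end{thm}

The second result concerns the set $A$ of homotopy classes of almost complex structures on $M$. By polar decomposition, $A$ is the set of path components of $\cJ_g$. An element of $\cJ_g$ is a section of an $S^2$-bundle, so it can be modified inside a ball by the nonzero element of $\pi_4(S^2)=\Z/2$. This defines Donaldson's map $p:A\to A$, which satisfies $p^2=\mathrm{id}$ and $c_1\circ p=c_1$ \cite[Section 6]{D}.

\begin{thm}\label{main2}
Let $P\subset A$ be nonempty with $p(P)=P$. Then $\cE_2$ attains its infimum on $\{J\in\cJ_g:[J]\in P\}$. The minimizers are biharmonic and form a compact set in the $C^\infty$ topology. In particular, for every $\sigma\in A$, at least one of $\sigma$ and $p(\sigma)$ contains a smooth biharmonic almost complex structure that minimizes $\cE_2$ in its homotopy class.
\end{thm}

The last assertion is \cite[Theorem 3]{He}. Taking for $P$ a fiber of $c_1$, we also obtain a minimizer for every first Chern class that occurs.

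The preprint states the simply-connected case separately \cite[Theorem 2]{He}. For spin $M$ that statement is contained in Theorem \ref{main2}. For non-spin $M$ it asserts that every homotopy class has a minimizer, on the ground that then $\sigma=p(\sigma)$ \cite[Lemma 3.1]{He}. Given this identity, the assertion would also follow at once from Theorem \ref{main2}. However, the identity is false: we show in the Appendix that $p$ never has a fixed point. What the argument in \cite{He} establishes in this case is a minimizer for each first Chern class, which we have just recovered. We do not prove, and do not know, that $\sigma$ and $p(\sigma)$ always both contain minimizers.

We now describe the proofs and their sources. Smoothness of weakly biharmonic maps from a four dimensional domain to a sphere is due to Chang, Wang and Yang \cite{CWY}; other proofs are in \cite{S,W04,LR,WZ}. For almost complex structures, \cite{He} quotes regularity from He and Jiang \cite{HJ}. They rewrite the fourth order system in a special divergence form, prove a decay estimate to get H\"older continuity, and then prove a separate higher regularity theorem. The approach closest to ours is that of Wang \cite{W04} and Wang--Zheng \cite[Section 2]{WZ}. It starts from the conservation law in \eqref{system} below, and proceeds by Hodge decomposition, Lorentz spaces, Morrey decay and Riesz potential estimates. We use the same conservation law, but read it as a \emph{linear} equation for $\Delta J$ whose only unbounded coefficient is $\nabla J\in L^4$. Splitting this coefficient into a small part and a bounded part gives $\Delta J\in L^3$ in one step, and the rest is an ordinary bootstrap. The argument is global on $M$ and uses only $L^q$ estimates for the Laplacian. The splitting itself is a classical device for critical equations; see Brezis--Kato \cite{BK}, Uhlenbeck--Viaclovsky \cite{UV} and the regularity lifting of Chen--Li \cite{CL}.

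For existence in a homotopy class, \cite{He} shows that a minimizing sequence converges strongly away from finitely many points. This takes an extension theorem in $W^{2,2}$ and a comparison of two defect measures. The same method is applied to maps in \cite{HJL}, while \cite{W07} uses the heat flow. We do not need strong convergence: a $W^{1,4}$ bound already controls the homotopy class outside a ball. For maps, this principle and its use in minimization are due to White \cite{Wh}; see also Duzaar--Kuwert \cite{DK}. We prove the version for sections directly, by the averaging argument of Schoen--Uhlenbeck \cite{SU} and Brezis--Nirenberg \cite{BN}. From \cite[Lemma 3.2]{He} we keep the observation that the first variation passes to the weak limit of a minimizing sequence, and we include its proof.

\section{Existence and regularity of energy-minimizers}

We first recall the linear algebra of dimension four. The bundle of skew-symmetric endomorphisms of $TM$ is the sum of two parallel rank three subbundles $E^\pm\cong\Lambda^\pm$. Put
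\[
\langle a,b\rangle=\tfrac14\tr(a^tb),\qquad a\times b=\tfrac12(ab-ba).
\]
This normalization changes $\cE_2$ only by a constant factor. Each fiber of $E^\pm$ is then Euclidean three-space with its cross product, and both products are parallel. The compatible complex structures at a point are the unit vectors of $E^+$ and the unit vectors of $E^-$.

If $J\in W^{2,2}(\cJ_g)$, the squared length of its $E^+$ component is a $W^{1,2}$ function with values in $\{0,1\}$, hence constant. So $J$ is a unit section of one of the two bundles, which we call $E$.

Besides the Sobolev, Rellich and Poincar\'e theorems, we use the standard $L^q$ theory of the Laplacian on a closed manifold (see \cite[Chapter 13]{T}). The operator $1-\Delta$ is invertible on distributional sections of $E$, and its inverse is bounded as a map
\begin{equation}\label{green}
G=(1-\Delta)^{-1}:W^{m,q}\to W^{m+2,q},\qquad m\in\Z,\quad 1<q<\infty.
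\end{equation}

For a smooth section $\xi$ of $E$ set $Q(J,\xi)=\int_M\langle\Delta J,\Delta(\xi\times J)\rangle\,dv$. Since $\langle\Delta J,\xi\times\Delta J\rangle=0$, the product rule gives
\begin{equation}\label{Q}
Q(J,\xi)=\int_M\Big(\langle J\times\Delta J,\Delta\xi\rangle+2\langle\nabla J\times\Delta J,\nabla\xi\rangle\Big)dv .
\end{equation}
As in \cite{He}, $J$ is \emph{weakly biharmonic} if $\int_M\langle\Delta J,\Delta(T+JTJ)\rangle\,dv=0$ for all endomorphisms $T\in W^{2,2}\cap L^\infty$. For $T=\xi J$ we have $T+JTJ=2\,\xi\times J$, so a weakly biharmonic $J$ satisfies
\begin{equation}\label{EL}
Q(J,\xi)=0\quad\text{for all smooth sections $\xi$ of $E$.}
\end{equation}
Conversely, for smooth $J$, \eqref{EL} says that $J$ commutes with $\Delta^2J$. This is the full Euler--Lagrange equation $\Delta^2J+J(\Delta^2J)J=0$.

\begin{prop}\label{reg}
A unit section $J\in W^{2,2}$ of $E$ that satisfies \eqref{EL} is smooth. If a sequence of such sections converges to $J$ strongly in $W^{2,2}$, then it converges in $C^\infty$.
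\end{prop}

\begin{proof}
Put $w=\Delta J$ and $V=J\times w$. Both lie in $L^2$, and $\nabla J\in L^4$. We have
\begin{equation}\label{system}
\Delta V=2\dv(\nabla J\times w),\qquad w=V\times J-|\nabla J|^2J .
\end{equation}
The first equation is \eqref{EL}, by \eqref{Q}. The second splits $w$ into its parts orthogonal and parallel to $J$, using the identity $\langle w,J\rangle=-|\nabla J|^2$ that comes from $|J|=1$. Applying $G$ to $(1-\Delta)V$ and to $(1-\Delta)J$ gives
\begin{equation}\label{inverted}
V=GV-2G\dv(\nabla J\times w),\qquad J=GJ-Gw .
\end{equation}

\emph{Step 1: a linear equation for $w$.} For an $E$-valued one-form $a$ and a section $f$ of $E$ define
\[
T_af=2J\times G\dv(a\times f)+\langle a,\nabla Gf\rangle J .
\]
In the second equation of \eqref{system}, substitute \eqref{inverted} for $V$ and for one of the two factors $\nabla J$. The result is
\begin{equation}\label{linear}
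w=T_{\nabla J}\,w+h,\qquad h=(GV)\times J-\langle\nabla J,\nabla GJ\rangle J .
\end{equation}
Here $h\in L^4$, because $GV\in W^{2,2}\subset L^4$ and $\nabla GJ\in W^{1,6}\subset L^\infty$. We claim that
\begin{equation}\label{bounds}
\|T_af\|_{L^q}\le C\|a\|_{L^4}\|f\|_{L^q}\quad(q=2,3),\qquad
\|T_af\|_{L^4}\le C\|a\|_{L^\infty}\|f\|_{L^2},
\end{equation}
where $C$ depends only on $(M,g)$. Indeed, let $\frac1s=\frac1q+\frac14$ and $\frac1r=\frac1q-\frac14$. By \eqref{green} and the Sobolev embedding, the maps
\[
G\dv:L^s\to W^{1,s}\subset L^q,\qquad \nabla G:L^q\to W^{1,q}\subset L^r
\]
are bounded, and H\"older's inequality gives the first estimate. The second holds because both operators map $L^2$ to $W^{1,2}\subset L^4$.

\emph{Step 2: $w\in L^3$.} Write $\nabla J=a+b$ with $b\in L^\infty$ and $C\|a\|_{L^4}\le\frac12$. Then \eqref{linear} reads
\[
(1-T_a)w=T_bw+h,
\]
and the right side lies in $L^4\subset L^3$. By \eqref{bounds}, $T_a$ has norm at most $\frac12$ on $L^2$, so
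\[
w=\sum_{n\ge0}T_a^n(T_bw+h).
\]
It also has norm at most $\frac12$ on $L^3$, so this series converges in $L^3$.

\emph{Step 3: bootstrap.} Now $J\in W^{2,3}$, so $\nabla J\in L^{12}$ and $\nabla J\times w\in L^{12/5}$. By \eqref{inverted}, $V\in W^{1,12/5}\subset L^6$. By \eqref{system}, $w\in L^6$, and thus $J\in W^{2,6}$.

Suppose that $J\in W^{m+1,6}$ for some $m\ge1$. Since $W^{1,6}\subset L^\infty$, multiplication by an element of $W^{m,6}$ is bounded on $W^{m,6}$ and on $W^{m-1,6}$. Hence $V$ and $\nabla J\times w$ lie in $W^{m-1,6}$. Then \eqref{inverted} gives $V\in W^{m,6}$, \eqref{system} gives $w\in W^{m,6}$, and so $J\in W^{m+2,6}$. By induction $J$ is smooth.

These steps bound each norm $\|J\|_{W^{m,6}}$ in terms of $m$, $(M,g)$ and upper bounds for $\|J\|_{W^{2,2}}$ and $\|b\|_{L^\infty}$. If solutions $J_k$ converge to $J$ in $W^{2,2}$, then $\nabla J_k\to\nabla J$ in $L^4$, so the one choice $b=\nabla J$ works for all large $k$. Thus $J_k$ is bounded in every $W^{m,6}$, and it converges in $C^\infty$.
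\end{proof}

The next lemma serves for both theorems. Call a nonempty set $\cC\subset W^{2,2}(\cJ_g)$ \emph{invariant} if $e^{\xi}Je^{-\xi}\in\cC$ for every $J\in\cC$ and every smooth skew-symmetric endomorphism $\xi$.

\begin{lemma}\label{min}
Let $\cC$ be invariant and let $m=\inf_{\cC}\cE_2$.
\begin{enumerate}
\item Every minimizing sequence in $\cC$ has a subsequence that converges weakly in $W^{2,2}$ to a smooth biharmonic $J$ with $\cE_2(J)\le m$.
\item If all such limits belong to $\cC$, then the minimizers of $\cE_2$ on $\cC$ are smooth and biharmonic, and they form a nonempty compact set in $C^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A minimizing sequence $J_k$ is bounded in $W^{2,2}$ by \eqref{green}. Pass to a subsequence that consists of sections of one bundle $E$ and converges weakly in $W^{2,2}$ and strongly in $W^{1,2}$. The limit $J$ is a unit section, and $\cE_2(J)\le m$ by lower semicontinuity.

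Fix a smooth section $\xi$ of $E$. Conjugation by $e^{t\xi/2}$ is a smooth family of linear bundle maps, independent of $k$. Hence
\[
e^{t\xi/2}J_ke^{-t\xi/2}=J_k+t\,\xi\times J_k+O(t^2)\quad\text{in }W^{2,2},
\]
uniformly in $k$. The left side belongs to $\cC$, so for $|t|\le1$
\[
m\le\cE_2(J_k)+2tQ(J_k,\xi)+Ct^2 .
\]
In \eqref{Q}, the factor $\Delta J_k$ converges weakly in $L^2$, while $J_k$ and $\nabla J_k$ converge strongly in $L^2$. Thus $Q(J_k,\xi)\to Q(J,\xi)$, and $0\le2tQ(J,\xi)+Ct^2$ for $|t|\le 1$. This forces $Q(J,\xi)=0$. By Proposition \ref{reg}, $J$ is smooth, and therefore biharmonic.

(2) The limit in (1) is now a minimizer. Applying (1) to constant sequences shows that all minimizers are smooth and biharmonic. Any sequence of minimizers has a subsequence $J_k$ converging weakly to a minimizer $J$. Since $\|\Delta J_k\|_{L^2}=\|\Delta J\|_{L^2}$, we have $\Delta J_k\to\Delta J$ strongly in $L^2$. So $J_k\to J$ in $W^{2,2}$ by \eqref{green}, and in $C^\infty$ by Proposition \ref{reg}.
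\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Weakly biharmonic structures satisfy \eqref{EL}, so they are smooth by Proposition \ref{reg}. The rest is Lemma \ref{min} with $\cC=W^{2,2}(\cJ_g)$.
\end{proof}

\section{Energy-minimizers in a homotopy class}

We spell out the definition of $p$. Let $J$ and $J'$ be continuous unit sections of $E$ that agree outside the interior of a smoothly embedded closed four-ball $D$. Trivialize $E$ over $D$ so that $J$ is constant. Then $J'$ defines a based map $D/\partial D\to S^2$, and so an element of $\pi_4(S^2)=\Z/2$. If this element is zero, then $[J']=[J]$. Otherwise $[J']=p[J]$, by definition.

The following lemma is the only further input for Theorem \ref{main2}. It involves neither an equation nor a minimizing property.

\begin{lemma}\label{homotopy}
Let $J_k$ and $J$ be smooth unit sections of $E$ such that $J_k\to J$ in $L^1$ and $\sup_k\|\nabla J_k\|_{L^4}<\infty$. Then $[J_k]\in\{[J],p[J]\}$ for infinitely many $k$.
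\end{lemma}

\begin{proof}
Fix $r_0>0$ smaller than the injectivity radius. Let $u$ be a smooth unit section. For $y\in T_xM$ with $|y|\le r_0$, let $u_x(y)\in E_x$ be the parallel transport of $u(\exp_xy)$ along the radial geodesic. Let $B$ be the unit ball of $T_xM$, and put
\[
A_tu(x)=\frac1{|B|}\int_Bu_x(tz)\,dz,\qquad 0\le t\le r_0 .
\]
This is continuous in $(t,x)$, and $A_0u=u$. The connection forms of the radial trivializations are bounded uniformly in $x$, so $|du_x|\le C(|\nabla u|\circ\exp_x+1)$. As $|u_x|=1$, the Poincar\'e and H\"older inequalities give
\begin{equation}\label{poincare}
1-|A_tu(x)|\le\frac1{|B|}\int_B|u_x(tz)-A_tu(x)|\,dz
\le C_0\big(\|\nabla u\|_{L^4(B_t(x))}+t\big),
\end{equation}
where $C_0$ depends only on $(M,g)$ and $r_0$. Let $\epsilon=1/(4C_0)$.

Pass to a subsequence along which the measures $|\nabla J_k|^4dv$ converge weakly to a finite measure $\mu$. Only finitely many points have $\mu$-mass at least $\epsilon^4$. Since $M$ is connected, they lie in the interior of one smoothly embedded closed ball $D$. Let $N=M\setminus\operatorname{int}D$.

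Cover the compact set $N$ by finitely many open sets $U_i\subset M$ with $\mu(\overline{U_i})<\epsilon^4$. For large $k$ we have $\|\nabla J_k\|_{L^4(U_i)}\le\epsilon$ for all $i$. Choose $0<r\le\min(r_0,\epsilon)$ so small that, for every $x\in N$, the ball $B_r(x)$ lies in some $U_i$ and $\|\nabla J\|_{L^4(B_r(x))}\le\epsilon$. By \eqref{poincare}, for large $k$,
\[
|A_tJ_k|\ge\tfrac12\quad\text{and}\quad|A_tJ|\ge\tfrac12\qquad\text{on $N$, for all }0\le t\le r .
\]
Since $r$ does not depend on $k$, for large $k$ we also have
\[
\sup_M|A_rJ_k-A_rJ|\le Cr^{-4}\|J_k-J\|_{L^1}<\tfrac12 .
\]
Join $J_k$ to $A_rJ_k$ through the sections $A_tJ_k$, then to $A_rJ$ by a straight segment, and then to $J$ through the sections $A_tJ$. No section on this path vanishes anywhere on $N$. Dividing by the length, we obtain a homotopy of unit sections from $J_k$ to $J$ over $N$.

By the homotopy extension property for sections of a fiber bundle, $J_k$ is homotopic over $M$ to a unit section $J'$ that equals $J$ on $N$. Hence $[J_k]=[J']\in\{[J],p[J]\}$.
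\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The set $\cC=\{J\in\cJ_g:[J]\in P\}$ is invariant, since $t\mapsto e^{t\xi}Je^{-t\xi}$ is a homotopy. Let $J_k$ be a minimizing sequence in $\cC$ converging weakly in $W^{2,2}$ to a smooth $J$, as in Lemma \ref{min}(1). Then $J_k\to J$ in $L^1$, and $\nabla J_k$ is bounded in $W^{1,2}\subset L^4$. By Lemma \ref{homotopy}, one of $[J]$ and $p[J]$ lies in $P$. Since $p(P)=P$ and $p^2=\mathrm{id}$, we get $J\in\cC$, and Lemma \ref{min}(2) applies. For the last assertion take $P=\{\sigma,p(\sigma)\}$: a minimizer over the union of the two classes minimizes in its own class.
\end{proof}

\section{Appendix: the involution $p$ has no fixed point}

This section is not used in the proofs above. It justifies our comment on \cite[Lemma 3.1]{He}. The argument given there computes with maps $M\to S^2$. Almost complex structures are instead sections of the sphere bundle of $E$, which is nontrivial when $M$ is not spin. We claim no novelty for the following fact; compare \cite[Section 6]{D} and \cite{CLO}.

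\begin{prop}
We have $p(\sigma)\ne\sigma$ for every $\sigma\in A$, whether or not $M$ is spin.
\end{prop}

\begin{proof}
We use Pontryagin's theorem \cite{P}: a regular fiber of an essential map $S^4\to S^2$, with the spin structure given by its normal framing, has Arf invariant one. In particular it is not a spin boundary.

Let $J_0\in\sigma$ be a smooth unit section of $E$, and let $K=J_0^\perp\subset E$. This oriented plane bundle underlies the canonical bundle of $J_0$, so $w_2(K)=w_2(TM)$. We may therefore fix spin structures on $TM\oplus K$ and on $K\oplus K$.

Let $J$ be a smooth section of the sphere bundle of $E$ that is transverse to $-J_0$. Then $F_J=\{x:J(x)=-J_0(x)\}$ is a closed surface, and the derivative of the $K$ component of $J$ identifies its normal bundle with $K|_{F_J}$. The resulting isomorphism
\[
TF_J\oplus(K\oplus K)|_{F_J}\cong(TM\oplus K)|_{F_J}
\]
determines an orientation and a spin structure on $F_J$. Applied to a transverse homotopy over $M\times[0,1]$, the same construction gives a spin cobordism. So the spin cobordism class of $F_J$ depends only on $[J]$.

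For $J=J_0$ the surface is empty. Now let $J$ represent $p(\sigma)$ and agree with $J_0$ outside a ball $D$. Trivialize $TM$ and $K$ over $D$. Then $F_J\subset D$ is a regular fiber of an essential map $D/\partial D\to S^2$. Spin structures on bundles over $D$ are unique, so the spin structure of $F_J$ is the one given by its normal framing. Hence $F_J$ is not a spin boundary, and $[J]\ne[J_0]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} H. Brezis, T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{BN} H. Brezis, L. Nirenberg, \emph{Degree theory and BMO. I. Compact manifolds without boundaries}, Selecta Math. (N.S.) 1 (1995), 197--263.

\bibitem{CWY} S.-Y. A. Chang, L. Wang, P. C. Yang, \emph{A regularity theory of biharmonic maps}, Comm. Pure Appl. Math. 52 (1999), 1113--1137.

\bibitem{CL} W. Chen, C. Li, \emph{Methods on nonlinear elliptic equations}, AIMS, 2010.

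\bibitem{CLO} F. Connolly, H. V. L\^e, K. Ono, \emph{Almost complex structures which are compatible with K\"ahler or symplectic structures}, Ann. Global Anal. Geom. 15 (1997), 325--334.

\bibitem{D} S. K. Donaldson, \emph{Polynomial invariants for smooth four-manifolds}, Topology 29 (1990), 257--315.

\bibitem{DK} F. Duzaar, E. Kuwert, \emph{Minimization of conformally invariant energies in homotopy classes}, Calc. Var. Partial Differential Equations 6 (1998), 285--313.

\bibitem{He} W. He, \emph{Biharmonic almost complex structures}, arXiv:2006.05958 (2020); journal version in Forum Math. Sigma 11 (2023).

\bibitem{HJ} W. He, R. Jiang, \emph{Polyharmonic almost complex structures}, arXiv:1909.09959.

\bibitem{HJL} W. He, R. Jiang, L. Lin, \emph{Existence of polyharmonic maps in critical dimensions}, arXiv:1911.00849.

\bibitem{LR} T. Lamm, T. Rivi\`ere, \emph{Conservation laws for fourth order systems in four dimensions}, Comm. Partial Differential Equations 33 (2008), 245--262.

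\bibitem{P} L. S. Pontryagin, \emph{Smooth manifolds and their applications in homotopy theory}, Amer. Math. Soc. Transl. (2) 11 (1959), 1--114.

\bibitem{SU} R. Schoen, K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

\bibitem{S} P. Strzelecki, \emph{On biharmonic maps and their generalizations}, Calc. Var. Partial Differential Equations 18 (2003), 401--432.

\bibitem{T} M. E. Taylor, \emph{Partial differential equations III. Nonlinear equations}, 2nd ed., Springer, 2011.

\bibitem{UV} K. Uhlenbeck, J. Viaclovsky, \emph{Regularity of weak solutions to critical exponent variational equations}, Math. Res. Lett. 7 (2000), 651--656.

\bibitem{W04} C. Y. Wang, \emph{Remarks on biharmonic maps into spheres}, Calc. Var. Partial Differential Equations 21 (2004), 221--242.

\bibitem{W07} C. Y. Wang, \emph{Heat flow of biharmonic maps in dimensions four and its application}, Pure Appl. Math. Q. 3 (2007), 595--613.

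\bibitem{WZ} C. Y. Wang, S. Zheng, \emph{Energy identity for a class of approximate biharmonic maps into sphere in dimension four}, arXiv:1110.6536.

\bibitem{Wh} B. White, \emph{Homotopy classes in Sobolev spaces and the existence of energy minimizing maps}, Acta Math. 160 (1988), 1--17.

\end{thebibliography}
\end{document}
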